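\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[The Noether number of $C_n^r$]{An effective threshold for the Noether number of a power of a cyclic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Noether number, or Davenport constant, of $C_n^r$ is shown to be $1+(n-1)r$ whenever $n$ has a prime power divisor exceeding a doubly exponential function of $r$. This reduces the conjecture of van Emde Boas and Kruyswijk in each rank to a finite computation.
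\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1969 van Emde Boas and Kruyswijk \cite{vebk} conjectured that
\begin{equation}\label{eq:conj}
\D(C_n^r)=1+(n-1)r.
\end{equation}
Here the \emph{Davenport constant} $\D(G)$ of a finite abelian group $G$ is the least $d$ such that any $d$ elements of $G$ contain a non-empty subsequence with sum zero. It is also the \emph{Noether number} $\beta(G)$, the sharp degree bound for generators of the algebras of polynomial invariants of $G$ (see \cite{schmid}). The corresponding problem for separating invariants has been solved, by Schefler \cite{schefler} for $C_n^r$ and by Huang \cite{huang} for all finite abelian groups.

Formula \eqref{eq:conj} holds if $n$ is a prime power or $r\le2$ (see \cite{olson1}, \cite{olson2}), and for $r=3$ if $n$ is $2$, $3$ or $4$ times a prime power (see \cite{prt}). Girard \cite{girard} proved it asymptotically for fixed $r$, and Wang \cite{wang} showed that $\D(C_n^r)\le\frac{16}5rn$. Recently Gao, Geroldinger, Wang and Zeng \cite{ggwz} found that \eqref{eq:conj} is false for $r\ge18n$ unless $n$ is a prime power, but true for all $n$ beyond some threshold $N(r)$. The problem is therefore to locate the pairs $(n,r)$ for which it holds. Their argument passes to limits along sequences of moduli and, as they point out, it gives no explicit $N(r)$. Our main result supplies one.

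\begin{theorem}\label{main}
There is an effectively computable absolute constant $c$ with the following property. If $r\ge2$ and $n$ has a prime power divisor greater than $\exp\exp(r^c)$, then
\[\beta(C_n^r)=\D(C_n^r)=1+(n-1)r.\]
The same conclusion holds for every $n>\exp\exp\exp(r^c)$.
\end{theorem}

Thus the set of moduli violating \eqref{eq:conj} in a given rank is computable. Theorem~\ref{main} is deduced from an inverse theorem valid for all $n$ and $r$.

\begin{define}
A sequence over $C_n^r$ is \emph{triangular} if there is a basis $e_1,\dots,e_r$ such that the sequence splits into rows $R_1,\dots,R_r$, where $R_j$ consists of at most $n-1$ elements of $e_j+\langle e_1,\dots,e_{j-1}\rangle$.
\end{define}

\begin{theorem}\label{inverse}
For $r\ge2$ there is a number $C\le\exp\exp(r^{O(1)})$ such that for all $n$ and all $\Delta\ge0$ the following hold.
\begin{itemize}
\item[(i)] A zero-sum free sequence over $C_n^r$ of length at least $r(n-1)-\Delta$ has a triangular subsequence of length at least $r(n-1)-C(\Delta+1)$.
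\item[(ii)] $\D(C_n^r)\le rn+C$.
\end{itemize}
\end{theorem}

The plan of mapping a long sequence to a bounded set of lattice vectors, and then finding rows in it, comes from \cite{ggwz}. So do the two geometric results quoted in Section~\ref{sec:prelim}, which are all that we use from that paper. To avoid limits we prove a statement at a single scale, whose loss factor does not depend on the size of the lattice vectors. It can then be iterated, halving the error each time.

Section~\ref{sec:upper} proves the exact bound for sequences with a long triangular subsequence. In Section~\ref{sec:detect} we use long rows to construct zero-sums. In Section~\ref{sec:lift} we attach lattice vectors to the terms of a zero-sum free sequence and bound their determinants. The theorems are proved in Section~\ref{sec:results}.

\section{Sequences and zonotopes}\label{sec:prelim}

The terms of a sequence are indexed, so equal elements in different positions are different terms. We write $\sigma(X)$ for the sum of $X$, and allow the empty sum as a subsum. For $a\in\Z_n=\Z/n\Z$ let $\|a\|$ be the least absolute value of a representative of $a$.

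\begin{conv}
From now on $r\ge2$, $G=\Z_n^r$, and $S$ is a zero-sum free sequence over $G$. All implied constants are absolute and effective. A quantity is \emph{bounded} if it is at most $\exp\exp(r^{O(1)})$. This property survives $r^{O(1)}$ operations of multiplying, or of raising to a power $\exp(r^{O(1)})$. We fix the following numbers, each at most $\exp(r^{O(1)})$:
\begin{gather*}
L=r+1,\quad \ell=\operatorname{lcm}(1,\dots,10L),\quad \omega=10^4L^4\ell,\quad \theta=20r^2\omega,\quad \rho=7r^2(r+1),\\
D_0=\rho^{r(r+1)},\quad D_1=r!D_0^r,\quad D_2=r!D_1^r,\quad N=(2D_1+1)^r,\quad \lambda=20r^2\omega\ell ND_2.
\end{gather*}
\end{conv}

\begin{lemma}[{\cite[Lemma 4.3]{ggwz}}]\label{cover}
Let $\Gamma$ be a lattice spanning a real vector space $E$, and let $v_1,\dots,v_k\in\Gamma$. Suppose that for every proper subspace $V$, more than $n\codim V$ of the $v_i$ lie outside $V$. Then the zonotope $\sum_i[0,1]v_i$ meets every coset of $n\Gamma$ in $E$.
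\end{lemma}

\begin{lemma}[{\cite[Theorem 4.1]{ggwz}}]\label{select}
Let non-zero vectors $v_i$ generate a lattice of rank $d\ge2$, and give them positive weights $a_i$ of total $d$. Suppose that every non-zero proper subspace of their span has weight less than its dimension. Then there are a non-empty index set $U$, reals $0<x_i<a_i$ and integers $z_i$ with $\sum_{i\in U}x_iv_i=\sum_{i\in U}z_iv_i$.
\end{lemma}

We need a quantitative form of the second statement.

\begin{lemma}\label{robust}
There is a bounded $\eta$ with the following property. Let $1\le d\le r$ and $s>0$, and give the vectors $u\in\Z^d\cap[-D_1,D_1]^d$ weights $a_u\ge0$ of total at least $dn-s$. Then either $a_u\ge n-\eta s$ for some $u\ne0$, or there are a non-empty set $U$, reals $x_u$ and integers $z_u$ such that
\begin{equation}\label{eq:solution}
s\le x_u\le a_u-s\quad(u\in U),\qquad \sum_{u\in U}(x_u-nz_u)u=0.
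\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the polytope of weightings $b$ of the non-zero vectors with $0\le b_u\le1$ and $\sum b_u\ge d$. For a non-empty set $U$ of such vectors and $y\in\Z U\cap[-ND_1,ND_1]^d$ put
\[F_{U,y}(b)=\max\Big\{\xi:\ \sum_{u\in U}x_uu=y\text{ for some reals }\xi\le x_u\le b_u-\xi\Big\}.\]
Let $F$ be the maximum of $0$ and all $F_{U,y}$.

We claim that $F(b)>0$ if $\max b_u<1$. Take a minimal non-zero subspace whose weight is at least its dimension. If the dimension is at least two, scale down the weights in it and apply Lemma~\ref{select}. Otherwise it contains at least two vectors of positive weight. They generate a group $\Z w$, and one of $0,w,-w$ is a combination of them with coefficients $0<x_u<b_u$.

By linear programming duality, $F_{U,y}$ is a minimum of affine functions whose coefficients are quotients of determinants of order $O(N)$, with integer entries of size at most $ND_1$. Cut $\Pi$ along the hyperplanes on which two of the following agree: these affine functions, the functions $1-b_u$, and $0$. On each cell both $F$ and $1-\max b_u$ are affine. The vertices have bounded denominators, so at a vertex either $F\ge1/\eta_0$, with $\eta_0$ bounded, or $F=0$ and $\max b_u=1$. Hence $F(b)\ge(1-\max b_u)/\eta_0$ on all of $\Pi$.

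Put $\eta=4\eta_0+3$. If $a_0\ge2s$, take $U=\{0\}$. Otherwise discard $a_0$, add $3s$ to one other weight, and divide by $n$. If the first alternative fails, this gives $b\in\Pi$ with $F(b)\ge4s/n$, and \eqref{eq:solution} follows.
\end{proof}

\section{An upper bound for nearly triangular sequences}\label{sec:upper}

The next proof adapts Olson's group algebra method \cite{olson1}. Signed weightings of subsequences are used for a related purpose in \cite{prt}. We need the theorem of Graver--Jurkat and Wilson on signed designs (\cite{gj}, \cite{wilson}): if $K'\le d\le M-K'$ and integers $\nu_0,\dots,\nu_{K'}$ satisfy $(d-s)\nu_s=(M-s)\nu_{s+1}$, then the $d$-subsets of an $M$-set have integer weights such that the total weight of those containing any given $s$-set is $\nu_s$, for all $s\le K'$.

\begin{lemma}\label{exact}
Let $q$ be a power of a prime $p$, with $q\mid n$. If $S$ has a triangular subsequence of length $r(n-1)-K$ with $K<q$, then $|S|\le r(n-1)$.
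\end{lemma}

\begin{proof}
Write $|R_j|=n-1-k_j$ and $H_j=\langle e_1,\dots,e_j\rangle$, and let $I_j$ be the augmentation ideal of $\F_p[H_j]$. We construct linear combinations $P_j$ of the elements $X^{\sigma(Y)}$, where $Y$ runs over the subsequences of $R_1\cdots R_j$, such that the empty $Y$ has coefficient $1$ and
\[I_j^{\,k_1+\dots+k_j+1}P_j=0.\]
This suffices. Indeed, if $S$ had $K+1$ further terms $g_i$, then $P_r\prod(1-X^{g_i})$ would vanish, although its coefficient at $X^0$ is $1$.

Let $P_0=1$. Given $P_{j-1}$, put $k=k_j$, $K'=k_1+\dots+k_{j-1}$ and $M=n-1-k$. For $0\le d\le M$ and $s\le K'$ set
\[\nu_s=\binom{d+k}k\frac{\binom ds}{\binom Ms}=\binom{d+k}{k+s}\prod_{i=1}^s\frac{k+i}{n-k-i}.\]
As $k+s<q$, this is $p$-integral and congruent to $(-1)^s\binom{d+k}{k+s}$ modulo $p$. The $d$-subsets of $R_j$ have $p$-integral weights with total $\nu_s$ through each $s$-set, for all $s\le K'$. For $K'\le d\le M-K'$ this follows from the quoted theorem after clearing denominators. For the other $d$ use the constant weight $\nu_0/\binom Md$. It equals $\nu_d$ if $d<K'$, and it equals the $p$-adic unit $\binom{n-1}k/\binom{n-1}{M-d}$ if $M-d<K'$.

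Let $w(Y)$ be these weights, and put $P_j=P_{j-1}\sum_{Y\subseteq R_j}w(Y)X^{\sigma(Y)}$. Write $z=X^{e_j}$ and $X^g=z(1+u_g)$ for $g\in R_j$, so that $u_g\in I_{j-1}$. Then
\[P_j=\sum_{A\subseteq R_j,\ |A|\le K'}(-1)^{|A|}\varphi_{|A|}P_{j-1}\prod_{g\in A}u_g,
\qquad \varphi_s=\sum_{d=0}^{n-1}\binom{d+k}{k+s}z^d.\]
Here we used that $\binom{d+k}{k+s}$ modulo $p$ has period $q$ in $d$, and so vanishes for $M<d<n$. The same periodicity gives $(1-z)^{k+s+1}\varphi_s=0$. A summand with $|A|=s$ is also annihilated by $I_{j-1}^{K'-s+1}$. Since $I_j$ is generated by $I_{j-1}$ and $1-z$, we get $I_j^{K'+k+1}P_j=0$.
\end{proof}

\section{Detecting zero-sum subsequences}\label{sec:detect}

\begin{lemma}\label{spread}
Let $0<T\le n/(10L)$ and $\beta>0$. A sequence of at least $\omega(T/\beta+1)$ elements $a\in\Z_n$ with $\|\ell a\|\ge\beta$ has $L$ subsums at mutual distances greater than $2T$. In particular, for any $b\in\Z_n$, a random one $x$ of these has $\|b+x\|\le T$ with probability at most $1/L$.
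\end{lemma}

\begin{proof}
Put $\gamma=\beta/(20L\ell)$. We claim that any $100L^2$ terms have two subsums differing by an integer in $[\gamma,n/(5L)]$. Some $10L$ of the terms lie in an arc of length $n/(10L)$, and we are done unless they are all within $\gamma$ of one of them, say $a$. Choose $1\le j\le10L$ with $\|ja\|\le n/(10L)$. Since $j\mid\ell$, we have $\|ja\|\ge\beta/\ell$. So the empty sum and the sum of $j$ of these terms will do.

There are at least $L(2T/\gamma+1)$ disjoint groups of $100L^2$ terms. Switching from the smaller subsum to the larger in one group after another, we pass $L$ values with consecutive gaps in $(2T,\,2T+n/(5L)]$. They span less than $n/2$.
\end{proof}

We always apply this to at most $r<L$ coordinates at once, with independent choices, so that some outcome succeeds in all of them.

\begin{define}
Let $m\mid n$ and $0\le h\le r$. A \emph{system of $h$ rows modulo $m$ with defect $\kappa$} consists of a basis $e_1,\dots,e_r$ of $G$ and disjoint subsequences $R_1,\dots,R_h$ of $S$, such that $n-\kappa\le|R_j|\le n$ and the terms of $R_j$ lie in $e_j+H_{j-1}+mG$. Here $H_j=\langle e_1,\dots,e_j\rangle$.
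\end{define}

In the rest of this section we fix such a system, put $T=\theta^r\kappa$, and assume
\begin{equation}\label{eq:range}
\big(\ell^{r^2}n/m\big)^{2r+2}\le\kappa\le n/(10\lambda\theta^r).
\end{equation}
In a directed graph every vertex counts as reachable from itself.

\begin{lemma}\label{rows}
There are a divisor $t$ of $n$ with $(n/m)\mid t$ and $t\le\ell^{r^2}n/m$, a basis $f_j\in e_j+H_{j-1}$ of $G$ with coordinate functions $\chi_j$, subsequences $R_j'\subseteq R_j$ of length at least $n-T$, and a set of arcs $j\to l$ with $l<j\le h$, such that the following hold.
\begin{itemize}
\item[(i)] If $g\in R_j'$ and $j\to l$ is not an arc, then $t\chi_l(g-f_j)=0$.
\item[(ii)] Let $y\in H_h\cap tG$, and let $W$ be the set of indices reachable from some $j$ with $\|\chi_j(y)\|>T$. If $\chi_l(y)=0$ for all $l\notin W$, then $-y$ is a subsum of $\prod_{j\in W}R_j'$, even after any $\kappa$ terms are deleted.
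\end{itemize}
\end{lemma}

\begin{proof}
Put $T_j=\theta^j\kappa$, $N_j=5r\omega T_{j-1}$ and $t_0=n/m$. We treat $j=1,\dots,h$ in turn. At step $j$ the functions $\chi_l$ are already determined on $H_{j-1}$. For $g\in R_j$ choose $b(g)\in H_{j-1}$ with $g\equiv e_j+b(g)$ modulo $mG$. Start with $t_j=t_{j-1}$. As long as $t_j\ell\chi_l(b(g))$ becomes constant after discarding at most $N_j$ terms, for some unmarked $l<j$, discard those terms, mark $l$, and replace $t_j$ by $\gcd(t_j\ell,n)$. Let $R_j'$ be what remains. Put $f_j=e_j+b(g_0)$ for some $g_0\in R_j'$, and draw $j\to l$ for each unmarked $l<j$. Finally let $f_j=e_j$ for $j>h$, and $t=t_h$. Then (i) holds, even with $t_j$ in place of $t$. Note that $\kappa\ge2rt^{2r+1}$ by \eqref{eq:range}.

For (ii), call $l$ \emph{large} if $\|\chi_l(y)\|>T_l$. For $j=h,\dots,1$ we add a subsum of $R'_j$ to $y$. Before step $j$ we require that $y\in H_j\cap t_jG$, and that every $l$ with $\chi_l(y)\ne0$ is reachable from a large index. If $\chi_j(y)=0$, we add nothing. Otherwise $j$ is large, so $-\chi_j(y)$ is represented by a multiple $d$ of $t_j$ with $T_j<d<n-T_j$.

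Colour $g\in R_j'$ by its class modulo $t_jG$ and by the values $\chi_l(g)$ for which $j\to l$ is not an arc. There are at most $t_j^{2r}$ colours. A \emph{block} is a set of $t_j$ terms of one colour. Its sum lies in $t_jG$, has $\chi_j=t_j$, and has $\chi_l=0$ at the other $l$ that receive no arc from $j$.

For each arc $j\to l$ choose $\lceil\omega(T_{j-1}/t_j+1)\rceil$ pairs of blocks whose two sums have different values of $\ell\chi_l$, with distinct pairs disjoint. This can be done greedily. The deleted terms, the terms already used, and the colours with at most $t_j$ unused terms account for at most $N_j$ terms. So $t_j\ell\chi_l$ is not constant on the other terms. If $\ell\chi_l$ varies within one of their colours, take two blocks differing in one term. If not, take blocks of two suitable colours.

Since $T_j\ge\kappa+(r+1)N_j$, we can fix further disjoint blocks which, together with one block from each pair, contain exactly $d$ terms. A non-zero element of $t_j\Z_n$ has norm at least $t_j$. So by Lemma~\ref{spread} with $\beta=t_j$, the choices from the pairs can make every $l$ with $j\to l$ large. The coordinate $\chi_j$ becomes zero and the remaining coordinates are unchanged, so the requirement persists. Only rows in $W$ are used, and at the end $y=0$.
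\end{proof}

We keep the notation of Lemma~\ref{rows}.

\begin{lemma}\label{descent}
Let $C_u$, for $u\in\Z^d\cap[-D_1,D_1]^d$ with $d\le r$, be subsequences of $S$ disjoint from each other and from the rows. Suppose that the terms of $C_u$ are congruent to an element $g_u$ modulo $H_h+mG$.
\begin{itemize}
\item[(i)] Assume that every integer relation among the $u$ with $C_u\ne\emptyset$ holds among the $g_u$ modulo $H_h+mG$. Then \eqref{eq:solution} has no solution for $a_u=|C_u|$ and $s=\lambda T$.
\item[(ii)] If $|C_u|\ge4n/5$, then $g_u$ has order $n/t$ modulo $H_h+(n/t)G$.
\end{itemize}
\end{lemma}

\begin{proof}
Split each $C_u$, apart from at most $\kappa$ terms, into blocks of $t$ terms congruent both modulo $tG$ and modulo $H_h$. The block sums lie in $tG\cap(tg_u+H_h)$. Put $k=\lceil\omega(\ell T/t+1)\rceil$. As long as $\ell\chi_l$ becomes constant on the block sums from $C_u$ after discarding at most $2rk$ blocks, for some new pair $(l,u)$ with $l\le h$, discard those blocks and call the constant $c_{lu}$. It lies in $t\Z_n$.

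Suppose that (i) fails with index set $U$, or that (ii) fails, in which case put $U=\{u\}$. Call $l\le h$ \emph{rigid} if $c_{lu}$ is defined for all $u\in U$, and then write $A_l(w)=\sum_{u\in U}w_uc_{lu}$. For every other $l\le h$ choose, in a suitable $C_u$ with $u\in U$, $k$ pairs of blocks with different values of $\ell\chi_l$. All these blocks can be taken distinct. We shall find integers $w_u$ such that $\sum w_utg_u\in H_h$ and
\begin{equation}\label{eq:rigid}
\ell A_l(w)=0\quad\text{or}\quad\|A_l(w)\|>\ell T\qquad\text{for each rigid }l.
\end{equation}

In case (i), Cramer's rule gives a basis of the real relations on $U$ consisting of at most $N$ integer vectors with entries of size at most $D_2$. Express $(x-nz)/t$ in this basis, round the coefficients, and add $(n/t)z$. This gives an integer vector $w$ within $ND_2$ of $x/t$ in each coordinate. If $\ell A_l$ vanishes on the basis, the first alternative in \eqref{eq:rigid} holds. For each other rigid $l$ take a basis vector $y_l$ with $\ell A_l(y_l)\neq0$. By Lemma~\ref{spread}, applied to $k$ copies of $A_l(y_l)$, adding at most $k$ times each $y_l$ to $w$ achieves the second alternative for all these $l$.

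In case (ii) the order of $g_u$ divides $n/(tp)$ for a prime $p\mid n/t$. Take $w_u=jn/(tp)$, with $j$ one of the at least $p/5$ integers in $[p/3,2p/3]$. For a rigid $l$, either $A_l(w)$ is always zero, or at most $2\ell Tp/n$ values of $j$ give $\|A_l(w)\|\le\ell T$. So some $j$ satisfies \eqref{eq:rigid}.

In both cases the choice of $\lambda$ leaves room to select $w_u>0$ of the remaining blocks from each $C_u$ with $u\in U$, including exactly one from each pair. Their total $y$ lies in $H_h\cap tG$. By Lemma~\ref{spread} we can arrange that $\|\chi_l(y)\|>T$ for all non-rigid $l\le h$. For rigid $l$, \eqref{eq:rigid} and $n/\ell^2>T$ show that $\chi_l(y)=0$ or $\|\chi_l(y)\|>T$. Now Lemma~\ref{rows}(ii) completes the selection to a zero-sum, a contradiction.
\end{proof}

\begin{lemma}\label{torsion}
If $h=r$, then $S$ has a system of $r$ rows modulo $n$ with defect $2T$.
\end{lemma}

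\begin{proof}
Colour each $R'_j$ as in the proof of Lemma~\ref{rows}, with $t$ in place of $t_j$, and discard the colours with fewer than $2t$ terms. Consider a non-trivial relation $\sum c_gg=0$ over $\Z_n$ involving at most two remaining terms from each row. Let $c_j$ be the sum of its coefficients in row $j$. We claim that the following is impossible:
\begin{equation}\label{eq:forbidden}
\text{every involved row is reachable from some $j$ with }\|c_j\|>2T.
\end{equation}
For each $g$ take $(c_g\bmod t)$ terms of its colour. This gives at most $\kappa$ terms, say $x_j$ from row $j$, with sum $y\in tG$. If $l$ receives no arc from an involved row, then $\chi_l(y)=x_l-c_l$ by Lemma~\ref{rows}(i). Hence every $l$ with $\chi_l(y)\ne0$ is reachable from an involved row. Under \eqref{eq:forbidden}, an involved row $j$ not reachable from any other involved row has $\|\chi_j(y)\|>T$. So Lemma~\ref{rows}(ii) gives a zero-sum, proving the claim.

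A uniformly random element $x$ of any subgroup of $\Z_n$ satisfies $0<\|x\|\le2T$ with probability at most $4T/n<2^{-r}/r$. Fix a remaining term $g_j$ in each row. If there were a non-trivial relation among the $g_j$, a random multiple of it would satisfy \eqref{eq:forbidden} with positive probability. So the $g_j$ form a basis. Let $\phi_j$ be its coordinate functions.

Draw an edge from $j$ to every $l\ne j$ reachable from $j$. For any other $l$, possibly $l=j$, draw an \emph{extra} edge if $\phi_l(g-g_j)\ne0$ for some remaining term $g$ of row $j$. If this graph has no directed cycle, reordering the basis $g_j$ gives the required system.

Otherwise take a shortest cycle. It has no chords and contains an extra edge. For each of its extra edges, with tail $j$ and corresponding term $g_j'$, choose $k_j\in\Z_n$ independently and uniformly. Expanding $y=\sum k_j(g_j'-g_j)$ in the basis gives a relation with $c_l=-\phi_l(y)$. At the head $l$ of the extra edge from $j$ we have $c_l=-k_j\phi_l(g_j'-g_j)$, because there are no chords. These values are all non-zero with probability at least $2^{-r}$. So for some choice they are non-zero, and every non-zero $c_l$ has norm greater than $2T$. Every vertex of the cycle is reachable from the head of one of its extra edges. Thus \eqref{eq:forbidden} holds, a contradiction.
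\end{proof}

\section{Lifting to a lattice}\label{sec:lift}

Say that a list of integer vectors \emph{covers} if its zonotope meets every coset of $n\Gamma$ in its real span, where $\Gamma$ is the lattice it generates.

\begin{proposition}\label{lift}
For every bounded $Q$ there is a bounded $B$ with the following property. Let $B\le\delta\le n$, and assume one of these conditions:
\begin{itemize}
\item[(a)] $\delta\ge n/Q$;
\item[(b)] $S$ has a system of $r$ rows modulo $n$ with defect $\kappa\le Q\delta$ satisfying \eqref{eq:range}.
\end{itemize}
Then for every $J\subseteq S$ there are $J'\subseteq J$ with $|J\setminus J'|\le\delta$, a homomorphism $\psi:G\to\Z_n^k$, and integer vectors $v(g)\in[-B,B]^k$ reducing to $\psi(g)$ for $g\in J'$, such that either $J'$ is empty or the $v(g)$ do not cover.
\end{proposition}

\begin{proof}[Proof in case {\rm(a)}]
We combine sumset growth, in the spirit of \cite{ad}, with Bogolyubov's Fourier argument. By the choice of $B$ we may assume that $n$ exceeds any bounded quantity that arises. Put $\delta_0=\delta/(20r)$. If $J$ is exhausted at any stage, take $J'=\emptyset$.

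\emph{Subgroups of small index.} As long as some proper subgroup $A_1$ of $A=\langle J\rangle$ omits fewer than $\min(\delta_0,\sqrt n\,[A:A_1])$ terms of $J$, discard those terms. Fewer than $4r$ steps have index above $n^{1/4}$, so at most $4r\delta_0+rn^{3/4}\log_2n\le\delta/2$ terms are lost. Fix the final $A$.

We have $|J|\le n(1+r\log n)$ by \cite{vebk}, and $A$ has at most $n^{r^2}$ subgroups. Sample the terms of $J$ with probability $n^{-1/4}$. By Chernoff's inequality we obtain $Z\subseteq J$ with $|Z|\le\delta_0/10$, such that every proper subgroup $A_1$ of index at most $\sqrt n$ omits at least $[A:A_1]$ terms of $Z$. Remove $Z$ and one further term $g_0$ from $J$.

\emph{Dense sets of subsums.} There is $0<\alpha\le1/2$, with $1/\alpha$ bounded, for which we can remove at most $\delta_0/10$ terms whose subsums have density at least $\alpha$ in a coset of the group generated by the remaining terms.

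To see this, let $Y$ be a set of subsums of removed terms, initially $\{0\}$, with density $\xi<\alpha$ in such a coset. Choose generators $g_i$ among the remaining terms, each enlarging the group generated by its predecessors by an index $t_i\in[2,n]$. The sums $\sum x_ig_i$ with $0\le x_i<t_i$ are distinct. Fewer than $2r$ of the $t_i$ exceed $\sqrt n$, and for these we require $x_i\le(2\xi)^{1/(2r)}t_i$. This leaves at least $2|Y|$ sums, each with at most
\[R=2r(2\xi)^{1/(2r)}n+r\sqrt n\log_2n\]
summands. By averaging, one of them satisfies $|(Y+u)\setminus Y|\ge|Y|/2$. Hence $|(Y+g_i)\setminus Y|\ge|Y|/(2R)$ for some $i$. Remove $g_i$ and replace $Y$ by $Y\cup(Y+g_i)$. If the group shrinks, keep the densest coset, which does not lower the density. Summing over dyadic ranges of $\xi$, we reach density $\alpha$ in $O(r^2\alpha^{1/(2r)}n+r^2\sqrt n\log^2n)$ steps. So $\alpha=(rQ)^{-O(r)}$ works.

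Do this three times, and let $A'$ be generated by the terms then remaining. We get sets $Y_1,Y_2,Y_3\subseteq A'$ of density at least $\alpha$, having translates that consist of subsums of three disjoint subsequences.

\emph{The homomorphism.} Regard the characters of $A'$ as maps $\chi:A'\to\Z_n$. Let $\widehat Y_i$ be the Fourier transform of the uniform probability measure on $Y_i$. By Parseval's identity $\sum_\chi|\widehat Y_2\widehat Y_3|\le1/\alpha$, and at most $64/\alpha^3$ characters have $|\widehat Y_1(\chi)|\ge\alpha/8$. Treat these in turn, with $\delta_1=\lfloor\alpha^3\delta_0/1000\rfloor$ and a sufficiently large bounded $B_0$. If fewer than $\delta_1$ remaining terms have $\|\chi(g)\|>B_0$, discard them and put $\chi$ in a set $\mathcal X$. Otherwise remove $\delta_1$ such terms. Adding values of one sign, form from them $\lceil3\log(8/\alpha)\rceil$ disjoint groups whose sums have $\|\chi\|\ge n/4$. Each group needs at most $n/(4B_0)+1$ terms.

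Let $J'$ be what remains. Extend the members of $\mathcal X$ to $G$, let them be the coordinates of $\psi$, and take for $v(g)$ the representatives in $[-B_0,B_0]$.

Add independent uniform elements of $Y_1,Y_2,Y_3$, and the sum of each group independently with probability $1/2$. Let $\Phi$ be the density of the result on $A'$, normalized to have mean $1$. Its Fourier coefficients outside $\mathcal X$ have modulus at most $\frac\alpha8|\widehat Y_2\widehat Y_3|$, so they contribute at most $1/8$ at any point. Let
\[\mathcal B=\{y\in A':\|\chi(y)\|\le\alpha n/20\text{ for all }\chi\in\mathcal X\}.\]
Translation by an element of $\mathcal B$ changes the contribution of $\mathcal X$ by at most $2\pi/20$. Starting from a point with $\Phi\ge1$, we see that $\Phi>0$ on a translate of $\mathcal B$. So the terms used for the $Y_i$ and for the groups have a translate of $\mathcal B$ among their subsums.

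Suppose that the $v(g)$ cover, and let $y=\sum z_gg\in A''=\langle J'\rangle$. There are $x_g\in[0,1]$ with $\sum x_gv(g)\in\sum z_gv(g)+n\Gamma$. We may take at most $|\mathcal X|$ of them non-integral. Rounding gives a subsum of $J'$ in $y+\mathcal B$, since $|\mathcal X|B_0\le\alpha n/20$. Thus a whole coset of $A''$ in $A$ consists of subsums that avoid $Z$ and $g_0$.

Fewer than $\delta_0$ terms were removed after $A$ was fixed, so $[A:A'']\le\sqrt n$. Let $A_1/A''$ be the stabilizer of the set of subsums of $Z$ in $A/A''$. By Kneser's theorem (see \cite{grynkiewicz}), the number of these subsums modulo $A_1$ exceeds the number of terms of $Z$ outside $A_1$. This forces $A_1=A$. Hence $-g_0$ is a subsum of the other terms of $S$, a contradiction.
\end{proof}

\begin{proof}[Proof in case {\rm(b)}]
Apply Lemma~\ref{rows}, writing $t_*$ for its number $t$. Note that $T/\delta$ is bounded. We maintain a set $W\subseteq\{1,\dots,r\}$ which no arc leaves, a subsequence $J^*\subseteq J$ disjoint from the $R'_j$ with $j\in W$, a multiple $t$ of $t_*$, and a homomorphism $\psi$ with $r-|W|$ coordinates, such that:
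\begin{itemize}
\item $\psi$ vanishes on $R_j'$ for $j\in W$;
\item $\psi(y)=0$ implies $t\chi_j(y)=0$ for all $j\notin W$;
\item $\psi(g)$ has a lift $v(g)$ with entries in $[-B',B']$ for each $g\in J^*$.
\end{itemize}
Initially $W=\{1,\dots,r\}$, $J^*=J\setminus\bigcup R_j'$, $t=t_*$ and $B'=1$. There will be at most $r+1$ rounds, and $t$ and $B'$ will stay bounded.

The \emph{type} of $g\in J^*$ consists of $v(g)$, its class modulo $t_*G$, and the $\chi_j(g)$ with $j\notin W$. There are at most $N'=((2B'+1)t^2)^r$ types. Put
\[b=t(r+1)!\,(B')^r,\qquad k'=\lfloor\delta/(10r^2N'b)\rfloor,\qquad\beta=2\omega T/k'.\]
Taking $B$ large ensures $k'\ge2\omega$. Then $\beta$ is bounded and $k'\ge\omega(T/\beta+1)$. Discard the types with fewer than $rk'b+5N'b$ terms.

An \emph{exchange} is a pair $(P,P')$ of disjoint subsequences of $J^*$, with at most $b$ terms in all, whose sums agree in all three components of the type. A \emph{source} is an element of $W$ receiving no arc from $W$. For each source $l$ in turn, try to reserve greedily $k'$ exchanges with $\|\ell\chi_l(\sigma(P)-\sigma(P'))\|\ge\beta$, keeping all reserved exchanges disjoint.

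\emph{Suppose that this fails at $l$.} Discard the reserved terms. Every exchange now violates the last inequality. In particular $\|\ell\chi_l(g-g')\|<\beta$ for terms of the same type. Choose $g_i\in J^*$ whose vectors form a basis of the span of all $v(g)$. By Cramer's rule,
\[d\,v(g)=\sum_id_i(v(g))\,v(g_i),\]
where $d$ is a positive integer, the $d_i$ are integer linear forms, and all coefficients have size at most $r!(B')^r$. Multiplied by $t$, this relation is realized by an exchange, using terms of the corresponding types. Consequently the homomorphism
\[\psi_l=t_*\ell t\Big(d\chi_l-\sum_i\chi_l(g_i)\,d_i\circ\psi\Big)\]
satisfies $\|\psi_l(g)\|\le t_*(b+1)\beta$ on $J^*$. Since $l$ is a source, Lemma~\ref{rows}(i) shows that $\psi_l$ vanishes on $R_j'$ for $j\in W\setminus\{l\}$, and equals $t_*\ell td$ on $R_l'$. Adjoin $\psi_l$ to $\psi$, remove $l$ from $W$, add $J\cap R_l'$ to $J^*$, and replace $t$ by $t_*\ell td$. Start the next round with the resulting $B'$.

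\emph{Suppose that it succeeds for all sources}, as it does when $W=\emptyset$. Form $J'$ from $J^*$ by removing the reserved terms and $4N'b$ further terms of each type, and adding the terms of $J\cap R_j'$ for $j\in W$, with $v=0$. Each round loses at most $2N'(rk'b+5N'b)$ terms. So $|J\setminus J'|\le\delta$ if $B$ is large enough.

Assume that $J'$ is non-empty and its vectors cover. Select the first half $P$ of each reserved exchange. We can add real quantities of unreserved terms of each type $\tau$, at distance at least $2N'b$ from both ends of the available range, so that the total quantities $x_\tau$ satisfy $\sum(x_\tau-nz_\tau)v_\tau=0$ with integers $z_\tau$. By Cramer's rule, changing each $x_\tau$ by at most $N'b$ turns $x-nz$ into $t$ times an integer relation. The resulting subsequence has sum $y\in t_*G$, with $\chi_j(y)=0$ for $j\notin W$.

If $W=\emptyset$, this is a non-empty zero-sum. Otherwise, by Lemma~\ref{spread}, performing some of the exchanges gives $\|\chi_l(y)\|>T$ at every source. Every element of $W$ is reachable from a source, so Lemma~\ref{rows}(ii) gives a zero-sum. Both cases are impossible.
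\end{proof}

For the rest of the section assume the hypotheses of Proposition~\ref{lift}. Put $\mu=r!(r!B^r)^r$ and suppose that $\delta>\mu^{r+1}$. Say that $J\subseteq S$ has \emph{level} $a$ if, for some divisor $m\ge n/\mu^{r-a}$ of $n$, its terms reduce into a free direct summand of rank $a$ of $\Z_m^r$. For such a $J$ take $J'$ and $v$ from Proposition~\ref{lift}. Let $\Gamma$ and $E$ be the lattice and the real space generated by the $v(g)$.

\begin{lemma}\label{level}
Let $J$ have level $a$.
\begin{itemize}
\item[(i)] Let $V\subset E$ be spanned by some of the $v(g)$, with codimension $d\ge1$. Then $d\le a$, and there are $m'\mid m$ with $m'\ge m/\mu$ and a free direct summand $F'$ of rank $a-d$ of $\Z_{m'}^r$, such that an integer combination $\sum x_gg$ reduces into $F'$ whenever $\sum x_gv(g)\in V$. In particular, the terms with $v(g)\in V$ form a sequence of level $a-d$.
\item[(ii)] $|J|\le an+(a+1)\delta$.
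\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $d$ integer linear forms, evaluated at $d$ of the vectors, have determinant $\pm D$ with $0<D\le\mu<m$. Composed with $\psi$, they map the given summand to a subgroup of $\Z_m^d$ containing $D\Z_m^d$. The Smith normal form shows that $d\le a$, and that modulo $m'=m/\gcd(m,D)$ the kernel reduces into a free summand of rank $a-d$. Using $r+1$ coordinate forms, we first deduce that $\dim E\le r$. Cramer's rule then supplies forms that vanish on $V$ and have $0<D\le\mu$. This proves (i).

For (ii) use induction on $a$. If $J'\ne\emptyset$, Lemma~\ref{cover} gives a subspace $V$ of codimension $d\ge1$ omitting at most $dn$ vectors. We may assume that $V$ is spanned by the vectors it contains. By (i), $|J|\le\delta+dn+(a-d)n+(a-d+1)\delta$.
\end{proof}

The size of the vectors $v(g)$ depends on $Q$. The next lemma replaces them by vectors whose size depends only on $r$, which is what permits the final iteration.

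\begin{lemma}\label{determinants}
Let $J$ have level $a\ge1$ and $|J|\ge an-\varepsilon$, where $(r+2)\delta\le\varepsilon\le n/10$. Then there are $1\le d\le a$, subsequences $J^-\subseteq J^+\subseteq J$, integer vectors $u(g)\in[-D_0,D_0]^d$ for $g\in J^+$, a divisor $m'\ge m/\mu$ of $m$, and a free direct summand $F'$ of rank $a-d$ of $\Z_{m'}^r$, such that:
\begin{itemize}
\item[(i)] $|J^+|\ge an-4\varepsilon$ and $|J^-|\ge(a-d)n-3\varepsilon$;
\item[(ii)] $u=0$ on $J^-$, and $\sum x_gg$ reduces into $F'$ for every integer relation $\sum x_gu(g)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{level},
\begin{equation}\label{eq:hall}
\text{every subspace $V\subseteq E$ omits at least $n\codim V-2\varepsilon$ of the $v(g)$.}
\end{equation}
Put $e=\dim E\le r$ and $k=\lfloor\varepsilon/(r(r+1))\rfloor$. We modify the list of vectors in at most $e+1$ rounds. Each round uses up $ke$ original vectors and inserts $k$ new vectors of $\Gamma$, each repeated $\rho$ times. So at most $\varepsilon$ original vectors are ever used. The zonotope will stay inside a translate of the original one, and will therefore miss a coset of $n\Gamma$.

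In round $i$, Lemma~\ref{cover} gives a subspace $V_i$ of codimension $d\ge1$ that omits at most $dn$ members of the current list. It omits at most $dn+\varepsilon$ original vectors. By \eqref{eq:hall} it omits at most $3\varepsilon/\rho$ of the new vectors, not counting the $\rho$-fold repetition. Applying \eqref{eq:hall} to the hyperplanes of $V_i$ shows that $V_i$ is spanned by unused original vectors.

Call a $d$-tuple \emph{big} if its determinant in the lattice $\Gamma/(\Gamma\cap V_i)$ exceeds $D_0$ in absolute value. Suppose that there are $k$ disjoint big tuples of unused original vectors. Complete them to $k$ disjoint bases of $E$ by unused vectors in $V_i$. This is possible because any hyperplane of $V_i$ omits at least $n-3\varepsilon$ original vectors in $V_i$.

Fix one such basis. By the pigeonhole principle, $\Gamma/(\Gamma\cap V_i)$ has a non-zero element whose coordinates in the big tuple have size at most $\rho^{-r-1}$. Lift it to $\Gamma$. By Dirichlet's theorem, multiplying by a positive integer at most $\rho^r$ brings its other coordinates within $1/\rho$ of integers. Subtracting those integers, we get $y\in\Gamma\setminus V_i$ with all coordinates of size at most $1/\rho$. The segment $[0,\rho]y$ fits into a translate of the zonotope of the basis. Replace the basis by $\rho$ copies of $y$. Doing this for all $k$ bases completes the round.

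Suppose that $e+1$ rounds were completed. As $3r\varepsilon/\rho<k$, round $i$ would supply a vector $y_i\notin V_i$ lying in all later $V_j$. These would be $e+1$ independent vectors in $E$, which is absurd.

So in some round a maximal disjoint family of big tuples has fewer than $k$ members. Let $J^-$ consist of the terms with $v(g)\in V_i$. Obtain $J^+$ from $J'$ by deleting this family and the used terms outside $V_i$. By \eqref{eq:hall}, some $d$-tuple from $J^+$ has non-zero determinant. Let the coordinates of $u(g)$ be the determinants obtained by substituting $v(g)$ for one member of that tuple. They have size at most $D_0$, and $\sum x_gu(g)=0$ means that $\sum x_gv(g)\in V_i$. Now (i) follows by counting, and (ii) from Lemma~\ref{level}(i).
\end{proof}

\section{Main results and their proofs}\label{sec:results}

With $\eta$ as in Lemma~\ref{robust}, put
\[\Lambda=10^3(r+2)3^r(\eta\lambda\theta^r)^{r+1},\qquad Q=\Lambda^2.\]
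These numbers are bounded, and they are defined without reference to $B$.

\begin{proposition}\label{step}
There is a bounded $M$ with the following property. Suppose that $M\le\delta\le n/\Lambda^2$, that $|S|\ge rn-\delta$, and that {\rm(a)} or {\rm(b)} of Proposition~\ref{lift} holds. Then $S$ has a system of $r$ rows modulo $n$ with defect $\Lambda\delta$, and $|S|\le rn+(r+1)\delta$.
\end{proposition}

\begin{proof}
The sequence $J_0=S$ has level $a_0=r$, so the last assertion is Lemma~\ref{level}(ii). Apply Lemma~\ref{determinants} repeatedly, to $J_i$ with $\varepsilon=3^i(r+2)\delta$, and put $J_{i+1}=J_i^-$. We obtain levels $a_0>a_1>\cdots$ ending at $0$, sequences $J_i^+$, vectors $u_i$, and summands $F_i'$ of rank $a_{i+1}$. Put
\[\kappa_h=4(r+2)3^r(\eta\lambda\theta^r)^h\delta.\]
Then $|J_i^+|\ge a_in-\kappa_0$.

By induction on $h$ we construct a system of $h$ rows modulo some $m$ with defect $\kappa_h$. Here $n/m$ is bounded, and $m$ divides all moduli met so far. We also require that the rows $R_j$ with $a_{i+1}<j\le a_i$ lie in $J_i^+$, and have chosen terms $g_j$ with linearly independent vectors $u_i(g_j)$. A sufficiently large bounded $M$ guarantees \eqref{eq:range} at each stage.

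Suppose that $h$ rows are given, and $a_{i+1}\le h<a_i$. Modulo $m$, the terms $g_1,\dots,g_{a_{i+1}}$ span a free summand of rank $a_{i+1}$ inside $F_i'$, so they span $F_i'$. Eliminate the vectors $u_i(g_j)$ with $a_{i+1}<j\le h$ by Cramer's rule. This gives integer vectors $u(g)\in[-D_1,D_1]^{a_i-h}$ for $g\in J_i^+$, and an integer $0<D\le D_1$, such that $\sum x_gu(g)=0$ implies $D\sum x_gg\in H_h+mG$. Replace $m$ by $m/\gcd(m,D)$. Now every integer relation among the $u(g)$ holds among the $g$ modulo $H_h+mG$.

At least $(a_i-h)n-\kappa_0$ terms of $J_i^+$ lie outside the rows. Sort them into classes $C_u$ according to $u(g)$, and apply Lemma~\ref{robust} with $s=\lambda\theta^r\kappa_h$. Its second alternative is excluded by Lemma~\ref{descent}(i). So $|C_u|\ge n-\kappa_{h+1}$ for some $u\ne0$. By Lemma~\ref{descent}(ii), the common image of its terms has order $n/t$ in $G/(H_h+(n/t)G)$. Such an element belongs to a basis of this free $\Z_{n/t}$-module, and the basis lifts to one of $G/H_h$. Hence $C_u$, shortened to $n$ terms if necessary, is a further row modulo $n/t$.

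When $h=r$, Lemma~\ref{torsion} gives a system modulo $n$ with defect $2\theta^r\kappa_r\le\Lambda\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inverse}]
Let $|S|\ge r(n-1)-\Delta$, and put $\delta_*=\max(M,\Delta+r)$. For (ii) we take $S$ of maximal length and $\Delta=0$. If $n<\Lambda^2\delta_*$, then the empty subsequence satisfies (i), and (ii) follows from $\D(G)\le n^r$.

Otherwise put $\delta_i=n/(2^i\Lambda^2)$. Proposition~\ref{step} applies to $\delta_0$ by condition (a). Its conclusion for $\delta_i$ is a system with defect $2\Lambda\delta_{i+1}$, which is condition (b) for $\delta_{i+1}$. So we can continue until $\delta_*\le\delta_i<2\delta_*$. Shortening each row to at most $n-1$ terms gives a triangular subsequence of length at least $rn-2r\Lambda\delta_*$. We also get $|S|\le rn+2(r+1)\delta_*$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
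Taking $n-1$ copies of each element of a basis shows that $\D(G)\ge1+(n-1)r$. Let $S$ be zero-sum free of maximal length. By Theorem~\ref{inverse} it has a triangular subsequence of length at least $r(n-1)-C$. If a prime power $q>C$ divides $n$, then $|S|\le r(n-1)$ by Lemma~\ref{exact}. If there is no such prime power, then $n$ divides $\lfloor C\rfloor!$, and so $n\le\exp\exp\exp(r^{O(1)})$.
\end{proof}

\begin{remark}
Theorem~\ref{main} does not determine the exceptional pairs. Its threshold is too large for a practical search, so $\D(C_n^3)=3n-2$ for all $n$ remains open. If $n$ is not a prime power and $q$ is its largest prime power divisor, the least rank in which \eqref{eq:conj} fails is now confined between $(\log\log q)^{1/c}$ and $18n$, the upper bound being from \cite{ggwz}. We do not expect the lower bound to be sharp. The doubly exponential losses arise in Lemma~\ref{robust} and in the rounds of Proposition~\ref{lift}(b).
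\end{remark}

\end{document}
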